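# Direction without Ordering: Identifying Structural Connectedness in Large Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the structural variance decomposition of a large network can be recovered from its spectral density, by date and by frequency. We use no ordering, zero or sign restriction, instrument, heteroskedasticity or non-Gaussianity. Links are independent and individually small, with an unknown variance profile of bounded nuclear norm. The network may be dense and may contain feedback and common factors. Total, directional and group-to-group connectedness are then consistently estimable, although individual links need not be. Consistency fails if the nuclear norm bound grows at any rate.

**JEL Classifications:** C14, C32, C55, C58

**Keywords:** Connectedness, Identification, Variance Decompositions, Spectral Domain, Random Matrices.

## 1 Introduction

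A supervisor watching a financial system wants to know which firms transmit shocks, which receive them, and how long the effects last. Diebold and Yilmaz (2009, 2014) answer with the row and column sums of a variance decomposition. Baruník and Křehlík (2018) split these sums by frequency, and Baruník and Ellington (2020) let them vary over time in systems with hundreds of firms.

These measures describe transmission only if the shocks are identified, and second moments determine shocks only up to a rotation. Exclusion restrictions (Rubio-Ramírez et al., 2010) must number $N(N-1)/2$ for $N$ firms. Other schemes rely on changes in volatility (Rigobon, 2003) or non-Gaussianity (Lanne et al., 2017). Most applications therefore use the generalized decomposition of Pesaran and Shin (1998), which can give net spillovers the wrong sign (Caloia et al., 2019).

Our main contribution, Proposition 3, shows that the size of the system can replace these restrictions. We treat links as independent random coefficients, whose variances depend on sender and receiver in an unknown way. If this variance profile has bounded nuclear norm, the data determine the structural connectedness table in cut norm. This covers the total index, the TO, FROM and NET connectedness of all but a vanishing fraction of firms, and the flows between any large groups. The identification argument uses one date and one frequency at a time, so every parameter may vary with both.

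The result is sharp in two respects (Proposition 4). If the nuclear norm may grow, however slowly, two networks with opposite flows can generate exactly the same data. And even when the profile is constant and known, the individual entries of the table cannot be estimated.

The idea that independently generated coefficients reveal direction is due to Janzing et al. (2010) and Zscheischler et al. (2011), who orient a one-way link between two given blocks of variables. Geiger and Heckerman (2002) show that Wishart laws are the exceptional case in which orderings cannot be told apart; see also Dhir et al. (2024). In neuroscience, Dahmen et al. (2019) and Layer et al. (2024) infer link variances from the dispersion of covariances in networks with one or two homogeneous populations. Recovery of individual links from a covariance matrix relies on sparsity (Abrahamsen and Rigollet, 2018; Han et al., 2026).

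The forward map from a variance profile to a resolvent is known (Girko, 2001; Hachem et al., 2007). Landa et al. (2026) use it to equalize the noise in a matrix that is itself observed. We invert this map when only the Gram matrix is available and the firm types, shock variances and directions are all unknown. To our knowledge this inverse problem has not been solved before.

Section 2 gives the identification result and the estimator. Section 3 establishes their limits, and Section 4 concludes. Appendix A contains the proofs.

## 2 Identifying Transitory and Persistent Connections

We observe an $N$-variate series $X_{t,T}$, $1\le t\le T$. Near the rescaled time $u$ it is approximated by

$$\widetilde X_t(u)=\sum_h B_h(u)\varepsilon_{t-h}+\sum_h\Lambda_h(u)\eta_{t-h}.$$

Here $\varepsilon_t$ collects the firms' own shocks and $\eta_t$ collects $r$ common shocks. Put $B(u,\omega)=\sum_hB_h(u)e^{-i\omega h}$ and define $\Lambda(u,\omega)$ likewise. The structural VAR operator is $A=B^{-1}$. Its $j$th row is the equation of firm $j$, including all contemporaneous effects. Up to a factor $2\pi$, the local spectral density is

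$$F=(A^*A)^{-1}+\Lambda\Lambda^*.$$

Let $\Gamma_j(u)$ be the variance of $\widetilde X_{jt}(u)$ given the coefficients. The structural table on a frequency band $\mathcal B\subset(-\pi,\pi]$ is

$$\theta_{jk}(u,\mathcal B)=\frac1{2\pi\Gamma_j(u)}\int_{\mathcal B}|B_{jk}(u,\omega)|^2\,d\omega. \tag{1}$$

Low frequencies give persistent connectedness and high frequencies give transitory connectedness. The off-diagonal row and column sums are FROM and TO, and NET is their difference, TO minus FROM. We measure errors in the cut norm, augmented by the diagonal:

$$\|E\|_\square=\frac1N\max_{x,y\in[-1,1]^N}|x^\top Ey|+\frac1N\sum_k|E_{kk}|.$$

This norm bounds the error in the total index and the average absolute errors in FROM and TO. It also bounds the error in the flow per firm between any two groups, even groups chosen after seeing the data.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $\sigma_i$ for singular values. For vectors, $\|x\|_1=N^{-1}\sum_k|x_k|$ and operations act entrywise. The matrix $|B|^2$ has entries $|B_{jk}|^2$. Fix $L\ge1$ and $N^{-1/2}\le\delta\le1$.

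**Assumption 1 (Independent diffuse links).** At each $(u,\omega)$ we have $A=\Delta+G+M$, where:

1. $\Delta$ is non-random and diagonal, with $d_k:=|\Delta_k|^2\in[1/L,L]$.
2. $G$ has zero diagonal and independent centred entries, with $|G_{jk}|\le\delta$ and $\mathbb E|G_{jk}|^2=S_{jk}$ for $j\ne k$.
3. The variance profile satisfies $0\le S_{jk}\le L/N$ and $\|S\|_*\le L$.
4. $M$ is any random matrix, possibly dependent on $G$, with $\mathbb E\,N^{-1}\sum_i\min\{\sigma_i(M),1\}\le\delta$.

Neither $\Delta$ nor $S$ is known. Each link may be arbitrarily dependent across lags and dates. The network may be complete, or sparse with a growing degree. The term $M$ absorbs mean effects of rank $o(N)$ and the tails of unbounded links such as Gaussian ones.

For a suitable $L$, condition 3 covers every profile of bounded rank. Examples are unknown sectors, mixed memberships, and firm-specific sending and receiving strengths. It also covers smooth functions of unobserved scalar characteristics.

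**Assumption 2 (Regularity).** The coordinates of $(\varepsilon_t,\eta_t)$ are independent of each other, over time, and of the coefficients. They have mean zero, variance one and fourth moments at most $L$. Also $r\le\delta N$. For each $u$, with probability at least $1-\delta$, the coefficients satisfy

$$\sup_\omega\|B\|\le L,\qquad \sum_h(1+|h|)(\|B_h\|_F+\|\Lambda_h\|_F)\le L\sqrt N,\qquad L^{-1}\le\Gamma_j\le L,$$

$$\mathbb E\big[\,|X_{t,T}-\widetilde X_t(u)|^2\ \big|\ \text{coefficients}\big]\le LN(|t/T-u|+1/T).$$

The last condition is local stationarity in mean square. The common factors may be pervasive, and their number need not be known. Below, $C$ and $c$ are positive constants that depend only on $L$, and on the rank bound when one is imposed.

### 2.1 A Route from Covariances to Direction

Consider two groups of $n$ firms, with $X^{(1)}=\varepsilon^{(1)}$ and $X^{(2)}=W\varepsilon^{(1)}+\varepsilon^{(2)}$. Let $W$ have independent $N(0,1/n)$ entries. The first group only transmits, and its average NET connectedness tends to $1/2$.

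The generalized decomposition uses squared correlations instead. Its row sums tend to $3/2$ in the first group and $7/4$ in the second, and the cross-group part of each row tends to $1/2$. After row normalization, the first group has average NET connectedness $2/7-1/3<0$. The pure source is reported as a net receiver.

The covariance matrix nevertheless contains the direction. Suppose $M=0$ and put $K=A^*A$. The columns of $A$ are independent, so for distinct firms $i_1,\dots,i_m$,

$$\mathbb E[K_{i_1i_2}K_{i_2i_3}\cdots K_{i_mi_1}]=\sum_l\prod_{a=1}^m\mathbb E|A_{li_a}|^2. \tag{2}$$

The left side is unaffected by rotations of $A$. The right side is a moment of its squared rows. For example,

$$\mathbb E|K_{ij}|^2=d_iS_{ij}+d_jS_{ji}+\sum_{l\ne i,j}S_{li}S_{lj}.$$

Suppose $S$ is constant on known sector blocks, and sum over $j$ in one sector. Across the firms $i$ of another sector, this sum is affine in $\mathbb EK_{ii}=d_i+\text{constant}$. The slope measures the links coming into $i$, and not those going out. In general there are no known sectors and the $d_i$ need not vary, so we use cycles of every length.

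### 2.2 Identifying Connectedness

Let $\Theta$ be the set of pairs $\vartheta=(d,S)$ that satisfy the bounds in conditions 1 and 3. Put $D=\operatorname{diag}(d)$ and

$$\operatorname{dist}(\vartheta,\tilde\vartheta)=\|d-\tilde d\|_1+\frac1N\sum_{j,k}|S_{jk}-\tilde S_{jk}|.$$

The first step is that the table depends on the network only through $\vartheta$.

**Proposition 1 (Structural Adjacency Matrix).** *Under Assumptions 1 and 2 with $\delta\le c$, the Leontief inverse $V=(D-S)^{-1}$ exists and is nonnegative. At each $(u,\omega)$, with probability at least $1-C\delta^c$,*

$$\big\||B|^2-V\big\|_\square\le C\delta^c.$$

*Proof.* See Appendix A.2.

The cycles in (2) are collected by a resolvent. For a positive vector $z$, put $Z=\operatorname{diag}(z)$ and $m(z)=\operatorname{diag}(A^*A+Z)^{-1}$. Appendix A.1 shows that

$$m(z)\approx\frac1{z+R_\vartheta(m(z))},\qquad R_\vartheta(f)=\frac d{1+Sf}+S^\top\!\left[\frac1{1+Sf}-\frac{d\,f}{(1+Sf)^2}\right]. \tag{3}$$

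The data therefore reveal the map $R_\vartheta$. The central step is that this map reveals $\vartheta$. Put $\mathcal K=[1/(8L),1/(5L)]$.

**Proposition 2 (Identification).** *There is a nondecreasing function $\varpi_0$, depending only on $L$, with $\varpi_0(x)\to0$ as $x\to0$, such that for all $N$ and all $\vartheta,\tilde\vartheta\in\Theta$,*

$$\operatorname{dist}(\vartheta,\tilde\vartheta)\le\varpi_0\Big(\sup_{f\in\mathcal K^N}\|R_\vartheta(f)-R_{\tilde\vartheta}(f)\|_1\Big).$$

*If both profiles have rank at most $r_0$, one can take $\varpi_0(x)=Cx^c$.*

*Proof.* See Appendices A.3 and A.4.

No genericity, heterogeneity or separation condition is needed.

### 2.3 Obtaining Structural Network Measures

The estimator has four steps.

1. Put $\ell=\lceil(T/N)^{1/4}\rceil$ and $n=N\ell$. Split the $n\ell$ observations nearest to $uT$ into $n$ consecutive blocks of length $\ell$. For block $a$, let $W_a=\ell^{-1/2}\sum_{t\in a}X_{t,T}e^{-i\omega t}$, and put $\widehat F=n^{-1}\sum_aW_aW_a^*$. Let $\widehat\Gamma_j$ be the sample second moment in the window, clipped to $[1/L,L]$.
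2. Put $\widehat m(z)=\operatorname{diag}\big(\widehat F(I+Z\widehat F)^{-1}\big)$.
3. Let $\widehat\vartheta$ be a measurable minimizer over $\Theta$ of
$$\mathcal J(\tilde\vartheta)=\sup_{z\in[3L,8L]^N}\Big\|\widehat m(z)-\frac1{z+R_{\tilde\vartheta}(\widehat m(z))}\Big\|_1.$$
4. Put $\widehat V=(\widehat D-\widehat S)^{-1}$ if this inverse exists, is nonnegative and has total sum at most $2L^2N$. Otherwise put $\widehat V=0$. Define $\widehat\theta$ by (1), with $\widehat V$ and $\widehat\Gamma$ in place of $|B|^2$ and $\Gamma$.

If $n\ell>T$, set $\widehat\theta=0$. The following is our main result.

**Proposition 3 (Recovery of Structural Connectedness).** *There is a function $\varpi$, depending only on $L$, with $\varpi(x)\to0$ as $x\to0$, such that under Assumptions 1 and 2,*

$$\sup_{u\in[0,1]}\ \mathbb E\,\sup_{\mathcal B}\big\|\widehat\theta(u,\mathcal B)-\theta(u,\mathcal B)\big\|_\square\le\varpi(\delta+N/T).$$

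*If the profiles have rank at most $r_0$ and this bound is imposed in step 3, the right side can be taken to be $C(\delta+N/T)^c$.*

*Proof.* See Appendix A.5.

The target is the table of the realized network. Consistency holds whenever $\delta\to0$ and $T/N\to\infty$, however slowly.

**Remark 1 (Links in the Responses).** One may place Assumption 1 on $B$ instead of $A$, with condition 4 replaced by $\mathbb E\|M\|_F^2\le\delta^2N$. Proposition 3 then holds after three changes: use $\widehat m(z)=\operatorname{diag}(\widehat F+Z)^{-1}$, read the fitted profile as $\widehat S^\top$, and put $\widehat V=\widehat D+\widehat S$. The bound on $\|B\|$ is not needed, nor is invertibility of the moving average.

This version admits purely positive spillovers. An example is links of size $\kappa^{-1/2}$ that are present with sector-specific probabilities of order $\kappa/N$, where $1\ll\kappa\ll N$.

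## 3 Limits to Identification

Neither the nuclear norm bound nor the use of the cut norm is an artefact of the proof.

**Proposition 4 (Sharpness).** *Take $L=10$ and let $\mathcal B$ be the whole frequency range.*

*(a) Replace $\|S\|_*\le L$ by $\|S\|_*\le L_N$, for any sequence $L_N\to\infty$. For some $\delta_N\to0$, the enlarged class contains two models that give the data the same law for every $T$. In one of them, any given estimator satisfies*

$$\mathbb P\big(\|\widehat{\mathrm{FROM}}-\mathrm{FROM}\|_1\ge0.11\big)\ge\tfrac12-o(1).$$

*The same holds if the nuclear norm bound is replaced by a sufficiently large constant bound on the Schatten $p$-norm, for any $p>1$.*

*(b) There is a model satisfying Assumptions 1 and 2, with $\delta\to0$ and a constant profile, in which every estimator satisfies*

$$\liminf_{N\to\infty}\ \mathbb E\,\frac1N\sum_{j\ne k}|\widehat\theta_{jk}-\theta_{jk}|>0.$$

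*This holds even if the estimator knows $F$, $d$ and $S$.*

*Proof.* See Appendix A.6.

**Remark 2 (The Obstruction).** The models in (a) are fully recursive. On the continuum $[0,1]$ of firms, take the profile $1\{l<i\}$ and $d_l=2-l$. The integrand in (3) is then an exact derivative, and $R_\vartheta(f)=2/(1+\int f)$, which retains no trace of the ordering. This cancellation requires the profile to jump across the diagonal. Appendix A.3 shows that a finite nuclear norm rules out such jumps.

## 4 Conclusion

In a large network with independent diffuse links, second moments identify who transmits and who receives at each date and frequency, even when they identify no single link. Uniformly consistent estimation is possible under any fixed bound on the nuclear norm of the variance profile, and impossible under any growing bound.

The guarantees concern averages over firms, and a few dominant firms are not separated from common factors. We do not claim that step 3 can be computed efficiently or that the rate is optimal. Correlation between the two directions of a link and samples with $T\le N$ remain open.

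## Appendix A: Proofs

### A.1 Resolvent Equations

Fix $(u,\omega)$ and $0<\tau\le1$. For $z\in[\tau,1/\tau]^N$, put $H=(A^*A+Z)^{-1}$ and $U=(I+AZ^{-1}A^*)^{-1}$. Then

$$\mathcal Q:=\begin{pmatrix}I&A\\-A^*&Z\end{pmatrix}^{-1}=\begin{pmatrix}U&-AH\\HA^*&H\end{pmatrix}.$$

The matrix being inverted has Hermitian part at least $\tau I$, so $\|\mathcal Q\|\le1/\tau$ for every $A$. Let $w=(p,m,b)$ collect the diagonals of $U$, $H$ and $HA^*$. Define

$$y=Sm,\quad x=S^\top p,\quad q=d+(1+y)(z+x),\quad \Psi(w)=\Big(\frac{z+x}q,\ \frac{1+y}q,\ \frac{\bar\Delta}q\Big).$$

Put $e_\tau=\sup_z\|w-\Psi(w)\|_1$, adding the norms of the three components. For fixed $z$, the approximation $w\approx\Psi(w)$ is of the type proved by Hachem et al. (2007). We need it uniformly in $z$.

**Lemma 1.** *Under Assumption 1, $\mathbb Ee_\tau\le C\tau^{-C}\delta^{1/2}$.*

*Proof.* Write $\lesssim$ for inequality up to a factor $C\tau^{-C}$. On the convex set $\{0\le p\le1,\ 0\le m\le1/\tau\}$, the map $\Psi$ is Lipschitz in $\|\cdot\|_1$ with constant $\lesssim1$. The same holds for $w$ and $\Psi$ as functions of $z$ in the maximum norm.

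*Step 1: removing $M$.* Split $M$ according to whether its singular values exceed one. The large part has rank at most $\sum_i\min\{\sigma_i(M),1\}$, and the small part has nuclear norm at most this sum. By the resolvent identity and the bound on $\|\mathcal Q\|$, deleting $M$ changes $\mathcal Q$ in nuclear norm by $\lesssim\sum_i\min\{\sigma_i(M),1\}$. Thus $w$ changes by $\lesssim\delta$ in expectation, uniformly in $z$. We may take $M=0$.

*Step 2: fixed $z$.* Let $\rho$ and $\kappa$ be row $k$ and column $k$ of $G$, without their $k$th entries. A superscript $(k)$ marks matrices built from $A$ with row and column $k$ deleted. The objects $\rho$, $\kappa$ and $A^{(k)}$ are independent. By Schur's formula, the $2\times2$ block of $\mathcal Q$ at firm $k$ is the inverse of

$$\begin{pmatrix}1+\rho H^{(k)}\rho^*&\Delta_k-\chi\\-\overline{(\Delta_k-\chi)}&z_k+\kappa^*U^{(k)}\kappa\end{pmatrix},\qquad\chi=\rho H^{(k)}A^{(k)*}\kappa.$$

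If $Y$ is independent of $(\rho,\kappa)$ and $\|Y\|\lesssim1$, expanding the squares gives

$$\mathbb E\Big|\rho Y\rho^*-\sum_{j\ne k}S_{kj}Y_{jj}\Big|^2\lesssim\delta^2+N^{-1},\qquad\mathbb E|\rho Y\kappa|^2\lesssim N^{-1}.$$

The analogous bound holds for $\kappa^*Y\kappa$. Moreover, $\mathcal Q$ differs from $\mathcal Q^{(k)}$, padded with zeros, by a matrix of rank at most two. Replacing $H^{(k)}_{jj}$ and $U^{(k)}_{jj}$ by $m_j$ and $p_j$ in the weighted sums therefore costs $\lesssim1/N$.

The displayed matrix is thus within $\lesssim\delta$, in expectation, of

$$\begin{pmatrix}1+y_k&\Delta_k\\-\bar\Delta_k&z_k+x_k\end{pmatrix}.$$

Both matrices have inverses of norm at most $1/\tau$, and the inverse of the second contains the entries of $\Psi(w)_k$. Hence $\mathbb E\|w-\Psi(w)\|_1\lesssim\delta$.

*Step 3: uniformity.* We show that

$$\mathbb E\sup_z\|w-\mathbb Ew\|_1\lesssim\delta^{1/2}. \tag{4}$$

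Restrict $z$ to a grid of mesh $\delta$, and choose signs for the real and imaginary parts of $w$. This reduces (4) to a maximum over at most $(C/\tau\delta)^{N}$ centred functions of the form $\Phi(G)=\operatorname{Re}\operatorname{tr}(P\mathcal Q)$, where $\|P\|\le C$.

Differentiation shows that, in the Frobenius norm, $\Phi$ has gradient $\lesssim\sqrt N$ and Hessian $\lesssim1$. On the ball $\mathcal A=\{\|G\|_F^2\le2LN\}$ it is therefore a difference of two convex functions with Lipschitz constants $\lesssim\sqrt N$, the second being a multiple of $\|G\|_F^2$. Extend both to the whole space, keeping convexity and the constants. Call the difference of the extensions $\widetilde\Phi$.

Chebyshev's inequality gives $\mathbb P(G\notin\mathcal A)\le\delta^2/N$. Also $|\Phi-\widetilde\Phi|\lesssim\sqrt N\|G\|_F1\{G\notin\mathcal A\}$, uniformly over the family. This bound has expectation $\lesssim\delta N$.

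We now use Talagrand's convex concentration inequality (Talagrand, 1996; for vector coordinates, Meckes, 2004). It states that a convex $\lambda$-Lipschitz function of independent vectors, each of norm at most $\delta$, deviates from its mean by more than $\lambda\delta v$ with probability at most $Ce^{-cv^2}$. Hence

$$\mathbb E\max|\widetilde\Phi-\mathbb E\widetilde\Phi|\lesssim\delta N\sqrt{\log(C/\tau\delta)}\lesssim\delta^{1/2}N,$$

which proves (4). Step 2 and (4) give $\|\mathbb Ew-\Psi(\mathbb Ew)\|_1\lesssim\delta^{1/2}$ for every $z$. A second use of (4) proves the lemma. ∎

The first two components $(p^\circ,m^\circ)$ of $\Psi(w)$ satisfy

$$p^\circ=\frac1{1+y}-\frac{d\,m^\circ}{(1+y)^2},\qquad \frac1{m^\circ}=z+x+\frac d{1+y}.$$

For $f\in[0,1/L]^N$, the bracket in (3) lies in $[0,1]$. Direct differentiation on this set gives

$$0\le R_\vartheta(f)\le2L,\qquad\|R_\vartheta(f)-R_\vartheta(g)\|_1\le4L^2\|f-g\|_1. \tag{5}$$

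Taking $\tau=1/(8L)$ in Lemma 1 now yields the precise form of (3):

$$\mathbb E\sup_{z\in[3L,8L]^N}\Big\|m(z)-\frac1{z+R_\vartheta(m(z))}\Big\|_1\le C\delta^{1/2}. \tag{6}$$

### A.2 Proof of Proposition 1

The proposition follows from the next lemma, with $\tilde\vartheta=\vartheta$, and Markov's inequality.

**Lemma 2.** *Let $\delta\le c$. There is a random variable $e\ge0$ with $\mathbb Ee\le C\delta^c$ such that the following holds when $\|B\|\le L$. For every $\tilde\vartheta\in\Theta$ with $\xi:=e+\operatorname{dist}(\vartheta,\tilde\vartheta)\le c$, the matrix $\widetilde V=(\widetilde D-\widetilde S)^{-1}$ exists, is nonnegative, and satisfies $\|\widetilde V-|B|^2\|_\square\le C\xi$.*

*Proof.* Take $\tau$ to be a small power of $\delta$ and put $e=\tau+e_\tau/\tau$. Lemma 1 gives $\mathbb Ee\le C\delta^c$.

For $\gamma\in[1,2]^N$, put $z=\tau\gamma$ and $v_k(\gamma)=\sum_j\gamma_j|B_{jk}|^2\le2L^2$. With $P=B^*ZB$ we have $\|P\|\le2\tau L^2$ and

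$$U=P(I+P)^{-1},\qquad HA^*=B(I+P)^{-1},\qquad H\preceq BB^*.$$

Entrywise, therefore, $p=\tau v+O(\tau^2)$, $b_k=B_{kk}+O(\tau)$ and $q=d+O(\tau)$. Substitute these into the first and third components of $w\approx\Psi(w)$, and replace $\vartheta$ by $\tilde\vartheta$. This gives

$$\sup_\gamma\|(\widetilde D-\widetilde S^\top)v(\gamma)-\gamma\|_1\le C\xi,\qquad\frac1N\sum_k\big||B_{kk}|^2-1/\tilde d_k\big|\le C\xi. \tag{7}$$

Put $v=v(\mathbf 1)$ and $v^\circ=(\mathbf 1+\widetilde S^\top v)/\tilde d$. Then $0<v^\circ\le C$ and $\|v^\circ-v\|_1\le C\xi$. Since the entries of $\widetilde S$ are at most $L/N$,

$$(\widetilde D-\widetilde S^\top)v^\circ=\mathbf 1+\widetilde S^\top(v-v^\circ)\ge\tfrac12\mathbf 1$$

entrywise, once $\xi$ is small. The Neumann series for $\widetilde V$ therefore converges, $\widetilde V\ge0$, and its column sums are at most $2v^\circ\le C$.

The identity $\widetilde V=\widetilde D^{-1}+\widetilde D^{-1}\widetilde S\widetilde V$ now shows that the entries of $\widetilde V-\widetilde D^{-1}$ lie in $[0,C/N]$. In particular, the row sums of $\widetilde V$ are bounded. By (7), $\|v(\gamma)-\widetilde V^\top\gamma\|_1\le C\xi$. Every vector in $[-1,1]^N$ is a difference of two admissible vectors $\gamma$, so this bounds the first part of $\|\cdot\|_\square$. The second inequality in (7) bounds the diagonal part. ∎

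### A.3 Exact Identification

Let $(\Omega,\mu)$ be a standard probability space of firms. A kernel $s$ acts by $(Sf)_l=\int s(l,i)f_i\,d\mu(i)$, and $R_\vartheta$ is defined by (3). The finite case corresponds to the uniform measure and $s=NS$. Call $s$ *nuclear* if

$$s(l,i)=\sum_k\sigma_ka_k(l)b_k(i),\qquad\sum_k|\sigma_k|<\infty,\qquad\|a_k\|_{L^2},\ \|b_k\|_{L^2}\le1.$$

**Lemma 3.** *Let $d,\tilde d$ take values in $[1/L,L]$, and let $s,\tilde s$ be nuclear kernels with values in $[0,L]$. If $R_\vartheta(f)=R_{\tilde\vartheta}(f)$ for every measurable $f:\Omega\to\mathcal K$, then $d=\tilde d$ and $s=\tilde s$ almost everywhere.*

Step 2 below adapts the maximal-function treatment of nuclear kernels near the diagonal due to Brislawn (1988).

*Proof. Step 1: an identity between measures.* Fix $f$ with values in $[1/(7L),1/(6L)]$, and put $y=Sf$ and $\tilde y=\widetilde Sf$. Define

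$$R^\varphi_\vartheta(f)=d\,\varphi(y)+S^\top[\varphi(y)+d\,f\,\varphi'(y)].$$

For $\varphi_t(v)=1/(1+tv)$ we have $R^{\varphi_t}_\vartheta(f)=R_\vartheta(tf)$. The functions $\varphi_t$, with $t$ near one, span a dense subspace of $C^1[0,1]$. Indeed, their $t$-derivatives at $t=1$ are multiples of $v^n/(1+v)^{n+1}$. Hence, for almost every $i$ and all $\varphi\in C^1$,

$$R^\varphi_\vartheta(f)_i=R^\varphi_{\tilde\vartheta}(f)_i. \tag{8}$$

Multiply by $f_i$ and integrate. With $\psi(v)=v\varphi(v)$, this gives

$$\int[\psi(y)+d\,f\,\psi'(y)]\,d\mu=\int[\psi(\tilde y)+\tilde d\,f\,\psi'(\tilde y)]\,d\mu. \tag{9}$$

Constants also satisfy (9), so it holds for all smooth $\psi$.

Let $E$ be the set of firms $l$ for which $d_l\ne\tilde d_l$, or $s(l,\cdot)\ne\tilde s(l,\cdot)$ in $L^2$. Firms outside $E$ cancel from the integrals in (8) and (9). Let $\mu_E$ be the restriction of $\mu$ to $E$, and let $y_\#$ denote push-forward to the real line. Define

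$$\lambda=y_\#\mu_E+\tilde y_\#\mu_E,\qquad\rho_i=y_\#\big(s(\cdot,i)\mu_E\big)-\tilde y_\#\big(\tilde s(\cdot,i)\mu_E\big),$$

$$\nu_i=y_\#\big(d\,f\,s(\cdot,i)\mu_E\big)-\tilde y_\#\big(\tilde d\,f\,\tilde s(\cdot,i)\mu_E\big).$$

Both $\rho_i$ and $\nu_i$ are absolutely continuous with respect to $\lambda$. Writing $[v]$ for the unit mass at $v$, equation (8) says that the distributional derivative of $\nu_i$ is

$$\nu_i'=d_i[y_i]-\tilde d_i[\tilde y_i]+\rho_i. \tag{10}$$

Thus $\nu_i$ has a Lebesgue density $h_i$ of bounded variation.

Call $f$ *separating* if $(d_l,y_l)\ne(\tilde d_l,\tilde y_l)$ for almost every $l\in E$.

*Step 2: if $f$ is separating, then $\lambda$ is singular.* Let $\mathcal N$ be a Lebesgue null set that carries the singular part of $\lambda$. Put $E_0=\{i\in E:y_i\notin\mathcal N\}$. Any property that holds at Lebesgue-almost every point holds at $y_i$ for almost every $i\in E_0$.

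For such $i$, the point $y_i$ is not an atom of $\lambda$. By (10), the density $h_i$ jumps at $y_i$ by

$$d_i-\tilde d_i1\{\tilde y_i=y_i\}\ne0.$$

We show that it cannot jump there. For a finite signed measure $\pi$, put

$$\mathsf D_\epsilon\pi(v)=\epsilon^{-1}\big[\pi((v,v+\epsilon))-\pi((v-\epsilon,v))\big].$$

As $\epsilon\to0$, $\mathsf D_\epsilon\nu_i(y_i)$ tends to the jump of $h_i$ at $y_i$.

Merge the nuclear expansions of $s$ and $\tilde s$. For almost every $i$,

$$\nu_i=\sum_kc_kb_k(i)\pi_k,\qquad\sum_k|c_k|<\infty,$$

where each $\pi_k$ has the form $y_\#(d\,f\,a_k\mu_E)$ or its analogue with tildes. Since $d\,f\le1$, the Cauchy–Schwarz inequality gives $\pi_k=g_k\lambda$ with $\|g_k\|_{L^2(\lambda)}\le1$. By Lebesgue's differentiation theorem, $\mathsf D_\epsilon\pi_k(y_i)\to0$ for every $k$ and almost every $i\in E_0$.

To pass to the limit in the sum, let $\mathsf M$ be the centred maximal operator for $\lambda$. It is bounded on $L^2(\lambda)$ for every finite measure on the line (Mattila, 1995, Theorem 2.19). We have

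$$|\mathsf D_\epsilon\pi_k(v)|\le\mathsf Mg_k(v)\,\sup_{\epsilon>0}\frac{\lambda([v-\epsilon,v+\epsilon])}\epsilon,$$

and the supremum is finite at Lebesgue-almost every $v$. Since $y_\#\mu_E\le\lambda$,

$$\int_E\sum_k|c_k|\,|b_k(i)|\,\mathsf Mg_k(y_i)\,d\mu(i)\le C\sum_k|c_k|<\infty.$$

Dominated convergence in $k$ gives $\mathsf D_\epsilon\nu_i(y_i)\to0$ for almost every $i\in E_0$. This contradicts the jump unless $E_0$ is null. The same argument applies to $\tilde y$, so $\lambda$ is carried by $\mathcal N$.

*Step 3: conclusion.* For separating $f$, the measure $\nu_i$ is both singular and absolutely continuous, so it vanishes.

By (9), the measure $y_\#(d\,f\mu_E)-\tilde y_\#(\tilde d\,f\mu_E)$ also has a finite measure as its derivative. It vanishes for the same reason. Taking total masses gives

$$\int(d-\tilde d)f\,d\mu=0,\qquad\int\big(d_ls(l,\cdot)-\tilde d_l\tilde s(l,\cdot)\big)f_l\,d\mu(l)=0. \tag{11}$$

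We may integrate over all of $\Omega$ because the integrands vanish outside $E$.

Choose functions $\phi_n$, bounded by one, with dense span in $L^2(\mu)$. Put $f=f_0+c\sum_n2^{-n}\zeta_n\phi_n$, where the $\zeta_n$ are independent and uniform on $[-1,1]$. Choose the constants $f_0$ and $c$ so that $f$ stays in the required interval.

If $s(l,\cdot)\ne\tilde s(l,\cdot)$, then $y_l-\tilde y_l$ has no atom as a function of $\zeta$. By Fubini's theorem, $f$ is almost surely separating. The identities (11) are linear in $f$, so they hold for every $\phi_n$, and hence for all $f\in L^2$. Thus $d=\tilde d$ and $d\,s=\tilde d\,\tilde s$ almost everywhere. ∎

### A.4 Proof of Proposition 2

**General profiles.** Suppose the claim fails. Then there are pairs $\vartheta_n,\tilde\vartheta_n$ at distance at least $\epsilon$ whose maps $R$ differ by $o(1)$, uniformly over the test vectors. Write the singular value decomposition of $s_n=N_nS_n$ as

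$$s_n=\sum_k\sigma_{kn}a_{kn}\otimes b_{kn},$$

with vectors normalized in $L^2$ of the uniform measure, and padded with zeros. Then $\sum_k\sigma_{kn}\le L$ and $\sum_{k>k_0}\sigma_{kn}^2\le L^2/k_0$. Since $s_n\le L$, we also have $\sigma_{kn}|a_{kn}|\le L$ and $\sigma_{kn}|b_{kn}|\le L$.

Give each firm the type $(d,\tilde d,(a_k,b_k,\tilde a_k,\tilde b_k)_k)\in\mathbb R^\infty$. The laws of the types are tight. Pass to a subsequence along which these laws converge to some $\mu$ and all singular values converge. By Skorokhod's theorem, realize the types on one probability space so that they converge almost surely.

If $\sigma_{kn}$ has a positive limit, then $a_{kn}$ and $b_{kn}$ are eventually uniformly bounded, so the $k$th term converges in $L^2$. Otherwise that term tends to zero in $L^2$. By the uniform tail bound, $s_n$ converges in $L^2$ to a kernel $s$ with values in $[0,L]$. This kernel is nuclear by Fatou's lemma. The same holds for $\tilde s_n$, and $d_n,\tilde d_n$ converge as well. The two limits are at distance at least $\epsilon$.

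Any continuous function of the type with values in $\mathcal K$ defines an admissible test vector for every $n$. Passing to the limit gives $R_\vartheta(f)=R_{\tilde\vartheta}(f)$ for these $f$. By density and (5), the equality holds for every measurable $\mathcal K$-valued $f$. This contradicts Lemma 3.

**Rank at most $r_0$.** Choose a basis of columns of maximal volume. By Cramer's rule,

$$s(l,i)=\alpha_l\cdot\beta_i,\qquad\alpha_l\in[0,L]^{r_0},\quad\beta_i\in[-1,1]^{r_0}.$$

The type $(d,\alpha,\beta,\tilde d,\tilde\alpha,\tilde\beta)$ now lies in a fixed box. Let $\mu$ be any probability measure on this box. Let $f_g$ be the linear combination, with coefficient vector $g$, of the components of

$$\beta,\quad\tilde\beta,\quad d-\tilde d,\quad d\alpha,\quad\tilde d\tilde\alpha.$$

Write $\varphi_n(v)=v^n$, and define

$$Q(\mu)=\sum_{n=0}^{8r_0}\int_{\|g\|_\infty\le1}\big\|R_\vartheta^{\varphi_n}(f_g)-R_{\tilde\vartheta}^{\varphi_n}(f_g)\big\|_{L^2(\mu)}^2\,dg,$$

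$$Q_0(\mu)=\|d-\tilde d\|^2_{L^2(\mu)}+\|s-\tilde s\|^2_{L^2(\mu\otimes\mu)}.$$

Both are polynomials in finitely many moments of $\mu$.

We claim that $Q=0$ implies $Q_0=0$. If $Q=0$, then (8) holds for polynomials of degree at most $8r_0$, and so does (9). Each difference $s(l,\cdot)-\tilde s(l,\cdot)$ is of the form $f_g$, so almost every $g$ is separating. Fix such a $g$.

By (8), for almost every $i\in E$ the nonzero functional $d_i[y_i]-\tilde d_i[\tilde y_i]$ on these polynomials lies in one fixed space of dimension at most $2r_0$. Select a basis of their span from among them. It involves a set $\mathcal T$ of at most $4r_0$ points. Any $4r_0+2$ distinct evaluation functionals are linearly independent, so $y_i,\tilde y_i\in\mathcal T$ for almost every $i\in E$.

By Hermite interpolation, some polynomial of degree less than $8r_0$ has value zero and derivative one on $\mathcal T$. Inserting it in (8) and (9) gives (11). By linearity, (11) holds for all $g$. Now take $f=d-\tilde d$, and then $f_l=d_ls(l,i)-\tilde d_l\tilde s(l,i)$. This gives $Q_0=0$.

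By Carathéodory's theorem and the Tarski–Seidenberg theorem, the set of moment vectors is compact and semialgebraic. Łojasiewicz's inequality states that if two continuous semialgebraic functions on such a set satisfy $\{Q=0\}\subset\{Q_0=0\}$, then $|Q_0|\le C|Q|^c$ (Bochnak et al., 1998, Corollary 2.6.7). The constants do not involve $N$.

It remains to bound $Q$ by a power of $\xi=\sup_{\mathcal K^N}\|R_\vartheta-R_{\tilde\vartheta}\|_1$. The map $R_\vartheta-R_{\tilde\vartheta}$ is holomorphic and bounded by $C$ on the complex polydisc $\|f\|_\infty<1/(2L)$. By the two-constants theorem, a bounded holomorphic function that is at most $\xi$ on an interval is at most $C\xi^c$ on compact subsets of its connected domain. We apply this to pairings with vectors bounded by one.

First apply it along lines through the centre of $\mathcal K^N$. This bounds the difference by $C\xi^c$ at every real $f$ with $\|f\|_\infty\le1/(5L)$. Then apply it to

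$$t\mapsto R_\vartheta(tf)-R_{\tilde\vartheta}(tf)=\sum_n(-t)^n\big[R^{\varphi_n}_\vartheta(f)-R^{\varphi_n}_{\tilde\vartheta}(f)\big].$$

Cauchy's estimates bound the coefficients with $n\le8r_0$ by $C\xi^c$ in $\|\cdot\|_1$. These coefficients are bounded entrywise and homogeneous in $f$. Hence $Q\le C\xi^c$. ∎

### A.5 Proof of Proposition 3 and Remark 1

Put $\zeta=\delta+N/T$, which we may assume is small. Fix $u$. The error is always at most $C$, so the failure of the event in Assumption 2 contributes at most $C\delta$. We work on that event.

*The spectral estimate.* Condition on the coefficients. Put $\mathsf C_h=(B_h,\Lambda_h)$ and

$$Y_a=(B,\Lambda)(u,\omega)\ \ell^{-1/2}\sum_{t\in a}(\varepsilon_t^\top,\eta_t^\top)^\top e^{-i\omega t}.$$

Shifting a block by $h$ changes at most $2|h|$ of its terms. Together with local stationarity, this gives

$$\big(\mathbb E|W_a-Y_a|^2\big)^{1/2}\le\sum_h\|\mathsf C_h\|_F\sqrt{2|h|/\ell}+C\sqrt{Nn\ell^2/T}\le C\sqrt N\,(N/T)^{1/8}.$$

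The $Y_a$ are independent, with $\mathbb EY_aY_a^*=F$ and $\mathbb E|Y_a|^4\le C(\operatorname{tr}F)^2\le CN^2$. Hence

$$\mathbb E\Big\|n^{-1}\sum_aY_aY_a^*-F\Big\|_*\le\sqrt N\,(CN^2/n)^{1/2}.$$

Combining the two bounds gives $\mathbb E\|\widehat F-F\|_*\le CN(N/T)^{1/8}$. By Parseval's identity, integration over $\omega$ also gives $\mathbb E\|\widehat\Gamma-\Gamma\|_1\le C(N/T)^{1/8}$.

*The resolvent.* For $F_1\succeq0$, put $\mathsf h(F_1)=F_1(I+ZF_1)^{-1}$. Then $0\preceq\mathsf h(F_1)\preceq Z^{-1}$ and $\mathsf h(BB^*)=H$. Also

$$\mathsf h(F_1)-\mathsf h(F_2)=(I+F_1Z)^{-1}(F_1-F_2)(I+ZF_2)^{-1}.$$

The outer factors are bounded for $z\in[3L,8L]^N$, and $F-BB^*$ has rank at most $r$. Therefore

$$\sup_z\|\widehat m(z)-m(z)\|_1\le CN^{-1}\big(\|\widehat F-F\|_*+r\big).$$

With (5) and (6), the variable $\xi=\mathcal J(\vartheta)$ has expectation at most $C\zeta^{1/8}$ on our event. By definition, $\mathcal J(\widehat\vartheta)\le\xi$.

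*The parameter.* Given $f\in\mathcal K^N$, put $z=1/f-R_\vartheta(f)$. By (5), $z\in[3L,8L]^N$, and for every $\tilde\vartheta\in\Theta$ the map

$$\mathsf T_{\tilde\vartheta}(g)=\frac1{z+R_{\tilde\vartheta}(g)}$$

is a $\frac12$-contraction of $[0,1/L]^N$. Since $\mathsf T_\vartheta(f)=f$, we get $\|\widehat m(z)-f\|_1\le2\xi$. It follows that $\|\mathsf T_{\widehat\vartheta}(f)-f\|_1\le4\xi$, and so

$$\|R_{\widehat\vartheta}(f)-R_\vartheta(f)\|_1\le400L^2\xi.$$

Proposition 2 now gives $\operatorname{dist}(\widehat\vartheta,\vartheta)\le\varpi_0(400L^2\xi)$.

*The table.* Apply Markov's inequality and Lemma 2. Outside an event of probability $C\zeta^c$, the truncation in step 4 is inactive and

$$\big\|\widehat V-|B|^2\big\|_\square\le C\big(\zeta^c+\varpi_0(C\zeta^c)\big).$$

This error is bounded in any case. Since $|B|^2$ has row sums at most $L^2$,

$$\sup_{\mathcal B}\|\widehat\theta-\theta\|_\square\le\frac L{2\pi}\int_{-\pi}^\pi\big\|\widehat V-|B|^2\big\|_\square\,d\omega+2L^4\|\widehat\Gamma-\Gamma\|_1.$$

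Taking expectations proves both assertions of Proposition 3.

*Remark 1.* Apply Lemma 1 to $B^*$ in place of $A$. Its profile is $S^\top$ and its Gram matrix is $BB^*$. The argument above, with $\mathsf h(F_1)=(F_1+Z)^{-1}$, gives the same bound on $\operatorname{dist}(\widehat\vartheta,\vartheta)$.

By the Cauchy–Schwarz inequality, deleting $M$ changes $|B|^2$ by at most $C\delta$ in expected $\|\cdot\|_\square$. Bernstein's inequality and a union bound over the $4^N$ pairs of sign vectors give $\mathbb E\||G|^2-S\|_\square\le C\delta$. Hence $\mathbb E\||B|^2-(D+S)\|_\square\le C\delta$. The last step goes through with the bounded row sums of $\widehat V$ in place of those of $|B|^2$. ∎

### A.6 Proof of Proposition 4

Both examples have Gaussian shocks and no lags, time variation or common component. Given the network, the data are independent draws from $N(0,K^{-1})$, where $K=A^\top A$. We truncate Gaussian links symmetrically at $N^{-1/4}$ and put the remainder in $M$.

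**(a)** Let $K=Y^\top Y$, where $Y$ is $2N\times N$ with independent $N(0,1/N)$ entries. By Bartlett's decomposition (Muirhead, 1982, Section 3.2), $K=A^\top A$ for an upper triangular $A$ with independent entries. They satisfy

$$NA_{kk}^2\sim\chi^2_{2N-k+1},\qquad A_{jk}\sim N(0,1/N)\quad(j<k).$$

Let $\Pi$ reverse the order of the firms, and let the second model be $\Pi A\Pi$. Since $\Pi K\Pi$ has the same law as $K$, the two models give the data the same law.

The smallest singular value of $Y$ tends to $\sqrt2-1$, so $\|B\|\le3$ with probability tending to one. Each $\Gamma_k=(K^{-1})_{kk}$ has the law of $N/\chi^2_{N+1}$, so $\max_k|\Gamma_k-1|\to0$ in probability. Thus Assumption 2 holds.

For Assumption 1, put $d_k=2-k/N$ and split the firms into $J=\min\{N,\lfloor L_N^2\rfloor\}$ consecutive groups of nearly equal size. Put the truncated links between different groups in $G$, and everything else except $\Delta$ in $M$. Then $\mathbb E\|M\|_F^2\le C(N/J+1)$. The profile has rank at most $J$ and Frobenius norm at most one, so $\|S\|_*\le\sqrt J\le L_N$. We may take $\delta_N=C(J^{-1/2}+N^{-1/4})$.

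For the Schatten statement, take $J=N$. The triangular profile then has singular values $\sigma_k\le C/k$, so its Schatten $p$-norm is bounded for every $p>1$.

Triangularity gives $B_{kk}=1/A_{kk}$. Uniformly in $k$, the two models therefore have

$$\mathrm{FROM}_k=1-\frac1{2-k/N}+o_p(1)\qquad\text{and}\qquad\mathrm{FROM}_k=1-\frac1{1+k/N}+o_p(1).$$

The distance between these deterministic vectors tends to

$$\int_0^1\Big|\frac1{2-v}-\frac1{1+v}\Big|\,dv=2\log\frac98>0.23.$$

Any estimator has the same law in both models, and the triangle inequality finishes the proof.

**(b)** Let $A=I+W$, where $W$ has independent $N(0,1/(16N))$ entries. Its diagonal goes into $M$. With probability tending to one, $\|W\|\le2/3$. On this event $\|B\|\le3$ and $9/25\le\Gamma_k\le9$. With $v=Be_k$, we also have

$$B_{kk}=v^\top A^\top v\ge|v|^2/3\ge3/25.$$

Fix $k\ne l$. Exchangeability gives $\mathbb E[B_{kl}^2;\|B\|\le3]\le9/(N-1)$, so $B_{kl}\to0$ in probability.

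Let $O_\pm$ be the rotations by $\pm\alpha$ in the $(k,l)$ coordinate plane, with $\alpha=N^{-1/2}$. The matrices $A$ and $O_\pm A$ have the same $K$. With probability tending to one, and for an absolute constant $c>0$,

$$\theta_{kl}(O_+A)+\theta_{kl}(O_-A)-2\theta_{kl}(A)=\frac{2\sin^2\alpha\,(B_{kk}^2-B_{kl}^2)}{\Gamma_k}>\frac{4c}N.$$

The data depend on $A$ only through $K$. We may therefore treat any estimator as a function of $K$ and independent randomness. By the last display, it errs by more than $c/N$ at one or more of the three networks.

Let $\pi$ be the probability of such an error at $A$. The law of $O_\pm A$ is that of $O_\pm+W$. Its likelihood ratio with respect to the law of $A$ has second moment $\exp(16N\|O_\pm-I\|_F^2)\le e^{32}$. By the Cauchy–Schwarz inequality,

$$1-o(1)\le\pi+2e^{16}\sqrt\pi.$$

Thus $\pi$ is bounded below, uniformly in $k\ne l$. Summing over the $N(N-1)$ pairs proves (b). ∎
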